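\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title{Displacement bounds by midpoint convexity\\for periodic one-dimensional Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pei's theorem that particle displacements in
the periodic one-dimensional Riesz gas with local potential $-|x|^a$,
$0<a<1$, have variance $O(\beta^{-1})$ and exponential tails, uniformly
in the number of particles. The proof combines an identity for running
averages with one application of the Pr\'ekopa--Leindler inequality.
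It rests on a one-sided comparison of two configurations, only one of
which has to be well spaced. The resulting tails are sub-Gaussian, and
in fact at most of order $\exp(-c\beta t^{2+a})$. We also give brief
derivations of the lattice matching and the canonical Gibbs equations
for the thermodynamic limits.
\end{abstract}

\section{Introduction and main results}

On a line, particles can be labeled in increasing order, and many
repulsive energies become convex functions of the ordered positions.
For the Coulomb potential $-|x|$ this function is quadratic, which
underlies the proof of long-range order by Brascamp and
Lieb~\cite{BL}. For $-|x|^a$ with $0<a<1$, the curvature of a pair
interaction decreases with the separation, so convexity is weak
wherever the gas is sparse. Pei~\cite{Pei} showed that the particles of
the periodic gas nevertheless stay at bounded mean-square distance from
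a lattice, at every temperature. That proof bounds the moments of arcs
by log-concavity, compares the inverse Hessian with the resistance of a
deterministic network, and estimates the spectrum of this network. It
then applies the Brascamp--Lieb inequality on smooth approximations of
the ordered simplex, and returns to log-concavity for the tails.

We replace these steps by an elementary inequality between two
configurations $X$ and $Y$. If a particle is displaced further to the
right in $X$ than in $Y$, then some arcs that follow it must be
\emph{shorter} in $X$ than in $Y$. On those arcs the curvature is
bounded below in terms of $Y$ alone. So if $Y$ has no long arcs
starting at that particle, the energy of the midpoint $(X+Y)/2$ lies
well below the average energy, however irregular $X$ may be. A counting
argument shows that three quarters of the particles start no long arc.
The Pr\'ekopa--Leindler inequality then gives the tail bound directly,
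and the variance bound follows from it.

Several ingredients are borrowed. Convexity in ordered coordinates and
cyclic symmetry are used as in Pei~\cite{Pei} and
Boursier~\cite{Boursier}. Comparing a particle with block averages of
its neighbors is a device of Bourgade, Erd\H os and Yau~\cite{BEY},
also used in~\cite{Boursier}. In Pei's network language, our averaging
identity is an explicit unit flow. The passage from a midpoint gain to
concentration is Maurey's argument~\cite{Maurey}; see
also~\cite{BobkovLedoux}. The closest general method is that of
Magazinov and Peled~\cite{MP}, who use midpoint gains holding on part
of the space to bound variances of random surfaces, and also obtain
faster than Gaussian tails. The counting argument is a form of the
ballot theorem~\cite{Takacs}. Our contribution is the one-sided
estimate of Lemma~\ref{lem:midpoint}.

Pei drew two infinite-volume theorems from the displacement bound, and
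we prove these as well. For the Gibbs equations we follow the
truncation scheme developed for the log-gas by Dereudre, Hardy, Lebl\'e
and Ma\"ida~\cite{DHLM}; see also~\cite{DV}. Rigidity properties
implied by a lattice matching are studied by Dereudre and
Digneaux~\cite{DD}.

\subsection{The periodic ensemble}

Throughout, $0<a<1$ and $\beta>0$. On the circle $\R/N\Z$ consider the
kernel
\begin{equation}\label{eq:kernel}
 g_N(r)=c_aN^a\sum_{k\in\Z\setminus\{0\}}\frac{e^{2\pi ikr/N}}{|k|^{1+a}},
 \qquad c_a=\frac{2\Gamma(1+a)\sin(\pi a/2)}{(2\pi)^{1+a}}.
\end{equation}
The gas consists of $N$ points with joint density proportional to
$\exp\{-\beta\sum_{i<j}g_N(x_i-x_j)\}$. Seen from a uniformly chosen
particle, the ordered positions lie in the convex set
\[
 \mathcal D_N=\{0=Y_0<Y_1<\dots<Y_{N-1}<N\}\subset\R^{N-1}.
\]
Their law $\Prob$, the particle-Palm law, has density proportional to
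$e^{-\beta H_N}$, where
\[
 H_N(Y)=\sum_{0\le j<n<N}g_N(Y_n-Y_j).
\]
We fix the constants
\[
 C_a=\frac{2304}{a^2(1-a)},\qquad \sigma=(C_a/\beta)^{1/2},\qquad
 \kappa=\frac{\log3}{4}.
\]

\begin{theorem}[Uniform particle displacements]\label{thm:finite}
For all $N\ge2$, $\beta>0$ and $0\le i<N$, the displacement $Z=Y_i-i$
has mean zero and satisfies
\begin{equation}\label{eq:gauss}
 \E e^{Z^2/\sigma^2}\le2.
\end{equation}
Consequently, for all $t\ge0$,
\begin{equation}\label{eq:three}
 \E Z^2\le C_a/\beta,\qquad
 \Prob(|Z|>t)\le2e^{-\kappa t/\sigma},\qquad
 \E e^{\kappa|Z|/(2\sigma)}\le3.
\end{equation}
\end{theorem}

The mean-zero property and~\eqref{eq:three}, with some finite $C_a$,
are the main theorem of~\cite[Theorem~1.1]{Pei}. The constant found
there has the same order in $a$ and a smaller numerical factor. The
bound~\eqref{eq:gauss} and the following refinement go beyond that
theorem.

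\begin{proposition}[Faster tails]\label{prop:fast}
In the same setting,
$\Prob(|Z|\ge2t)\le16\exp\{-t^2(1+t)^a/\sigma^2\}$ for all $t>0$.
\end{proposition}

\subsection{Thermodynamic limits and canonical Gibbs equations}

Let $\mu_N$ be the law of the unrooted gas, repeated periodically along
$\R$. Configurations are locally finite counting measures, possibly
with multiple points, and carry the vague topology. The next two
statements are \cite[Theorems~1.2 and~1.3]{Pei}, with the stronger
moment bound~\eqref{eq:gauss}.

\begin{theorem}[Ordered lattice matching]\label{thm:limit}
The laws $\mu_N$ are tight. Any accumulation point $\mu$ as
$N\to\infty$ is simple and stationary with intensity one, and is the
law of
\[
 \xi=\sum_{j\in\Z}\delta_{j+U+q_j},
\]
where $(q_j)$ is a stationary sequence and $U$ is an independent
uniform variable in $[0,1)$. Almost surely $1+q_{j+1}-q_j>0$ for all
$j$, and $Z=q_0$ satisfies \eqref{eq:gauss} and~\eqref{eq:three}. The
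law of the set of matched pairs $(j+U,\,j+U+q_j)$ is invariant under
real translations.
\end{theorem}

Put $g(r)=-|r|^a$. Given a bounded open interval $\Lambda$ and
$x_*\in\Lambda$, write $\eta=\xi|_{\Lambda^c}$ and $k=\xi(\Lambda)$.

\begin{theorem}[Canonical Gibbs property]\label{thm:DLR}
Under any such $\mu$, almost surely the limit over real $L$
\[
 W_\eta(x)=\lim_{L\to\infty}\int_{[-L,L]}[g(x-y)-g(x_*-y)]\,\eta(dy)
\]
exists uniformly in $x\in\overline\Lambda$. Given $(\eta,k)$, the
points in $\Lambda$ form the unlabeled configuration of a $k$-tuple
with density proportional to
\begin{equation}\label{eq:gibbs}
 \exp\Bigl\{-\beta\sum_{i<j}g(x_i-x_j)-\beta\sum_{i=1}^kW_\eta(x_i)\Bigr\}.
\end{equation}
The normalized density depends neither on $x_*$ nor on the center of
the cutoff. These kernels are consistent for nested intervals on one
class of configurations of full measure.
\end{theorem}

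\subsection{Proof organization}

Section~\ref{sec:finite} contains the whole proof of
Theorem~\ref{thm:finite}, followed by that of
Proposition~\ref{prop:fast}. It quotes only standard formulas for the
Hurwitz zeta function and the Pr\'ekopa--Leindler inequality. The later
sections concern infinite volume: Section~\ref{sec:matching} constructs
the matching, and Section~\ref{sec:dlr} proves the Gibbs equations and
deduces simplicity from them.

\section{Convexity and the midpoint bound}\label{sec:finite}

\subsection{The periodic kernel and cyclic symmetry}

\begin{lemma}\label{lem:kernel}
There is a smooth, even, convex function $h$ on $(-1,1)$ such that
$g_N(r)=-|r|^a+N^ah(r/N)$ for $|r|<N$. In particular
\begin{equation}\label{eq:curvature}
 g_N''(r)\ge a(1-a)r^{a-2},\qquad 0<r<N.
\end{equation}
\end{lemma}
\begin{proof}
Hurwitz's formula~\cite[\S25.11]{DLMF} states that
\[
 \zeta(1-s,x)=\frac{2\Gamma(s)}{(2\pi)^s}
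 \sum_{k\ge1}\frac{\cos(\pi s/2-2\pi kx)}{k^s},\qquad s>1,\quad 0<x\le1.
\]
Taking $s=1+a$ gives $g_1(x)=-\zeta(-a,x)-\zeta(-a,1-x)$ on $(0,1)$.
Since $\zeta(-a,x)=x^a+\zeta(-a,1+x)$ and $g_N(r)=N^ag_1(r/N)$, we may
take $h(x)=-\zeta(-a,1+x)-\zeta(-a,1-x)$. This is convex because
$-\partial_x^2\zeta(-a,x)=a(1-a)\zeta(2-a,x)>0$.
\end{proof}

Extend $Y\in\mathcal D_N$ by $Y_{j+N}=Y_j+N$, and define the centered
displacements
\[
 q_j(Y)=Y_j-j-\frac1N\sum_{n=0}^{N-1}(Y_n-n),
 \qquad\text{so that}\qquad Y_i-i=q_i-q_0.
\]
The maps $(SY)_j=Y_{j+1}-Y_1$ and $(TY)_j=-Y_{-j}$ permute the gaps,
and they move the configuration by isometries of the circle. They
therefore preserve both volume and $H_N$, hence $\Prob$. Since
$q_j(SY)=q_{j+1}(Y)$ and $q_0(TY)=-q_0(Y)$, the sequence $(q_j)$ is
stationary and $q_0$ has a symmetric law. In particular $\E Y_i=i$.

\begin{lemma}[Short arcs]\label{lem:ballot}
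The set $G=\{Y\in\mathcal D_N: Y_n\le4n\text{ for all }n\ge0\}$ has
probability at least $3/4$.
\end{lemma}
\begin{proof}
Let $z_j=4j-Y_j$ and $w_j=\min_{n\ge j}z_n$. Both sequences increase by
$3N$ over a period. We have $w_j=z_j$ exactly when $S^jY\in G$, and
then $w_{j+1}-w_j\le z_{j+1}-z_j\le4$. Otherwise $w_{j+1}=w_j$. Thus
$3N\le4\sum_{j=0}^{N-1}\mathbf 1_G(S^jY)$. Take expectations.
\end{proof}

\subsection{A one-sided midpoint estimate}

For $X,Y\in\mathcal D_N$ set
\[
 \Delta(X,Y)=H_N(X)+H_N(Y)-2H_N\Bigl(\frac{X+Y}2\Bigr),
 \qquad b=\frac{a^2(1-a)}{64}.
\]

\begin{lemma}\label{lem:midpoint}
For every $X\in\mathcal D_N$ and every $Y\in G$,
\[
 \Delta(X,Y)\ge b\,\bigl(q_0(X)-q_0(Y)\bigr)_+^2.
\]
\end{lemma}
\begin{proof}
Sums over $j<n$ run over $0\le j<n<N$. Let $v=X-Y$, and let
\[
 d_{jn}=(v_j-v_n)_+=\bigl((Y_n-Y_j)-(X_n-X_j)\bigr)_+
\]
be the amount by which the arc from $j$ to $n$ is shorter in $X$ than
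in $Y$. The running averages $m_n=(v_0+\dots+v_{n-1})/n$ satisfy
\[
 m_n-m_{n+1}=\frac1{n(n+1)}\sum_{j=0}^{n-1}(v_j-v_n).
\]
Summing over $1\le n<N$ gives
\begin{equation}\label{eq:telescope}
 q_0(X)-q_0(Y)=m_1-m_N\le\sum_{j<n}\frac{d_{jn}}{n(n+1)}.
\end{equation}

Next, for $r,s\in(0,N)$,
\[
 g_N(r)+g_N(s)-2g_N\Bigl(\frac{r+s}2\Bigr)
 \ge\frac{a(1-a)}4\,(s-r)_+^2\,s^{a-2}.
\]
For $r\ge s$ this is convexity. For $r<s$ it holds because
$g_N''\ge a(1-a)s^{a-2}$ on $[r,s]$, by~\eqref{eq:curvature}. Apply it
to each pair, with $r=X_n-X_j$ and $s=Y_n-Y_j\le4n$, to obtain
\begin{equation}\label{eq:gain}
 \Delta(X,Y)\ge\frac{a(1-a)}{64}\sum_{j<n}d_{jn}^2\,n^{a-2}.
\end{equation}
There are $n$ values of $j$ for each $n$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
 \Bigl(\sum_{j<n}\frac{d_{jn}}{n(n+1)}\Bigr)^2
 \le\Bigl(\sum_{j<n}d_{jn}^2\,n^{a-2}\Bigr)
      \sum_{n\ge1}\frac{n^{1-a}}{(n+1)^2}.
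\end{equation}
The last series is at most $\int_1^\infty x^{-1-a}\,dx=1/a$. Combining
\eqref{eq:telescope}, \eqref{eq:gain} and~\eqref{eq:CS} proves the
lemma.
\end{proof}

\subsection{Pr\'ekopa--Leindler on the anchored chamber}

The Pr\'ekopa--Leindler inequality~\cite[Theorem~7.1.2]{Schneider} says
that nonnegative integrable functions on a Euclidean space with
$f((X+Y)/2)^2\ge f_0(X)f_1(Y)$ for all $X,Y$ satisfy
$(\int f)^2\ge\int f_0\int f_1$. Suppose that $A,B\subset\mathcal D_N$
are Borel sets and $\Delta\ge\lambda$ on $A\times B$. Since
$\mathcal D_N$ is convex, the hypothesis holds for
\[
 f_0=\mathbf 1_Ae^{-\beta H_N},\qquad f_1=\mathbf 1_Be^{-\beta H_N},\qquad
 f=e^{-\beta\lambda/2}\,\mathbf 1_{\mathcal D_N}e^{-\beta H_N}.
\]
Hence
\begin{equation}\label{eq:twosets}
 \Prob(A)\Prob(B)\le e^{-\beta\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $t\ge0$ take $A=\{q_0\ge t\}$ and $B=G\cap\{q_0\le0\}$. By
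Lemma~\ref{lem:ballot} and the symmetry of $q_0$, we have
$\Prob(B)\ge1/4$. By Lemma~\ref{lem:midpoint}, we may use
$\lambda=bt^2$ in~\eqref{eq:twosets}. Symmetry and stationarity then
give, for every $j$,
\[
 \Prob(|q_j|\ge t)\le8e^{-b\beta t^2}=8e^{-36t^2/\sigma^2}.
\]
Integrating this tail,
\begin{equation}\label{eq:qgauss}
 \E e^{4q_j^2/\sigma^2}\le1+8\int_0^\infty e^{s}e^{-9s}\,ds=2.
\end{equation}
Since $Z^2=(q_i-q_0)^2\le\frac12(4q_i^2+4q_0^2)$, convexity of the
exponential yields~\eqref{eq:gauss}.

Finally, \eqref{eq:gauss} implies~\eqref{eq:three} for any random
variable $Z$. The inequality $e^x\ge1+x$ gives $\E Z^2\le\sigma^2$. The
inequality $\kappa x\le(\kappa^2+x^2)/2$ and Cauchy--Schwarz give
$\E e^{\kappa|Z|/\sigma}\le\sqrt2\,e^{\kappa^2/2}\le2$. This contains
the third bound, and Markov's inequality gives the second.
\end{proof}

\subsection{Faster displacement tails}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
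Keep the sets $A,B$ above, let $X\in A$ and $Y\in B$, and put
$K=\lceil t/8\rceil$. Since $d_{jn}\le Y_n\le4n$, the terms with $n<K$
contribute at most $4(K-1)\le t/2$ to~\eqref{eq:telescope}. The terms
with $n\ge K$ therefore contribute at least $t/2$. Apply
\eqref{eq:CS} to these terms only; its last series is then at most
$K^{-a}/a$. As $K\ge(1+t)/9$, we get
\[
 \Delta(X,Y)\ge bK^at^2/4\ge b\,t^2(1+t)^a/36.
\]
Now \eqref{eq:twosets} gives
$\Prob(|q_j|\ge t)\le8\exp\{-t^2(1+t)^a/\sigma^2\}$. Apply this to
$q_i$ and $q_0$.
\end{proof}

\section{Stationary matching and number fluctuations}\label{sec:matching}

From now on, $C$ denotes constants that may depend on $a$, $\beta$ and
a fixed interval, but not on $N$.

\subsection{Joint extraction}

\begin{proof}[Proof of Theorem~\ref{thm:limit}, apart from simplicity]
Write $\Xi(u,q)=\sum_j\delta_{j+u+q_j}$. Translating the periodic Palm
configuration by an independent uniform $V\in[0,N)$ produces $\mu_N$.
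The points $j+q_j(Y)$ are a translate of the points $Y_j$, so
$\Xi(V,q(Y))$ also has law $\mu_N$. By stationarity of $q(Y)$, the
integer part of $V$ can be absorbed by relabeling. Thus $\mu_N$ is the
law of $\Xi(U,q)$ for a pair with the following properties:
\begin{equation}\label{eq:class}
 \begin{gathered}
 U\text{ is uniform on $[0,1]$ and independent of }q,\qquad
 q\text{ is stationary},\\
 1+q_{j+1}-q_j\ge0,\qquad \E e^{q_0^2/\sigma^2}\le2.
 \end{gathered}
\end{equation}
The last one comes from~\eqref{eq:qgauss}. All of them persist under
weak limits in $[0,1]\times\R^\Z$.

Let $M(q)=\sum_je^{q_j^2/\sigma^2}/(1+j^2)$. Under~\eqref{eq:class} we
have $\E M\le7$, so the compact set
$\mathcal K_m=[0,1]\times\{M\le m\}$ has probability at least $1-7/m$.
On this set,
\begin{equation}\label{eq:envelope}
 |q_j|\le\sigma\sqrt{\log(m(1+j^2))},\qquad j\in\Z.
\end{equation}
Only a fixed finite set of labels can then reach a given bounded
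interval, so $\Xi$ is continuous on $\mathcal K_m$. Hence the laws of
$(U,q)$ and the laws $\mu_N$ are both tight. Given $\mu_N\Rightarrow\mu$
along a subsequence, extract further so that $(U,q)$ converges in law.
For bounded continuous $F$, Tietze's theorem gives a continuous
function, bounded by $\|F\|_\infty$, that agrees with $F\circ\Xi$ on
$\mathcal K_m$. Passing to the limit for this function and letting
$m\to\infty$ shows that $\mu$ is the law of $\Xi$ at the limiting pair.

Translating the matching by $t$ replaces $U$ by the fractional part of
$U+t$ and shifts the labels of $q$ by its integer part. By
\eqref{eq:class} this preserves the joint law. The intensity is one
because, for $f\ge0$,
\[
 \E\sum_jf(j+U+q_j)=\E\int_\R f(t+q_0)\,dt=\int_\R f(t)\,dt.
\]
Simplicity, and with it strict ordering, is proved at the end of
Section~\ref{sec:dlr}.
\end{proof}

\subsection{Discrepancies}

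Define the right-continuous discrepancy function $D$ of a configuration
$\xi$ by $D(0)=0$ and $D(v)-D(u)=\xi((u,v])-(v-u)$ for $u<v$. Call
$\xi$ \emph{regular} if $D(y)=O(\log|y|)$ as $|y|\to\infty$. Regular
configurations form a Borel set, which is stable under adding or
removing finitely many points.

\begin{lemma}\label{lem:discrepancy}
Under each $\mu_N$ and each limit $\mu$, the configuration is almost
surely regular and $\sup_y\E D(y)^2\le C$. In particular interval
counts have bounded variance.
\end{lemma}
\begin{proof}
Let $Q(t)=\#\{j:|q_j|\ge|j+U-t|\}$. This bounds the number of matching
segments that contain $t$, so comparison with the lattice $\Z+U$ gives
$|D(y)|\le1+Q(0)+Q(y)$. By Minkowski's inequality and~\eqref{eq:class},
\[
 \|Q(t)\|_2\le\sum_j\Prob(|q_0|\ge|j-t|-1)^{1/2}\le C.
\]
Almost surely \eqref{eq:envelope} holds for some $m$, and then
$Q(t)=O(\log|t|)$.
\end{proof}

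\section{Spatial principal values and passage to the line}\label{sec:dlr}

Fix $R\ge1$ with $\Lambda\subset[-R,R]$. We allow $N=\infty$, with
$g_\infty=g$, and write
\[
 f_{N,x}(y)=g_N(x-y)-g_N(x_*-y),\qquad
 \theta(y)=y^{a-1}\bigl(1+|D(y)|+|D(-y)|\bigr).
\]

\subsection{The exterior potential}

\begin{lemma}\label{lem:tail}
For every configuration $\xi$ and all real $L,L'$ with
$2R\le L\le L'\le N/2$,
\[
 \tau_N(L,L'):=\sup_{x\in\overline\Lambda}
 \Bigl|\int_{(-L',-L]\cup(L,L']}f_{N,x}\,d\xi\Bigr|
 \le C\Bigl(\theta(L)+\theta(L')+\int_L^{L'}\theta(y)\,\frac{dy}y\Bigr).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:kernel} gives $|g_N'(r)|\le C|r|^{a-1}$ and
$|g_N''(r)|\le C|r|^{a-2}$ for $0<|r|\le3N/4$. Hence
\[
 |f_{N,x}(y)|\le C|y|^{a-1},\qquad |f_{N,x}'(y)|\le C|y|^{a-2},
 \qquad 2R\le|y|\le N/2.
\]
Write $d\xi=dy+dD$. Integration by parts bounds the contribution of
$dD$ as claimed. For the contribution of $dy$, evenness of $g_N$ gives
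\[
 \int_{-L}^Lf_{N,x}(y)\,dy=\int_{x_*}^x[g_N(L+z)-g_N(L-z)]\,dz=O(L^{a-1}),
\]
and likewise with $L'$ in place of $L$.
\end{proof}

For a regular configuration, $\theta(y)=O(y^{a-1}\log y)$. The lemma
with $N=\infty$ then shows that $\int_{(-L,L]}f_{\infty,x}\,d\eta$ is
Cauchy as $L\to\infty$, uniformly in $x\in\overline\Lambda$. Replacing
$(-L,L]$ by $[z-L,z+L]$, for fixed $z$, changes $O(\log L)$ terms of
size $O(L^{a-1})$. So $W_\eta$ exists, is Borel as a limit along
integer $L$, and does not depend on the center of the cutoff. A change
of $x_*$ adds a constant to $W_\eta$, which cancels on
normalizing~\eqref{eq:gibbs}.

On regular configurations, let $\gamma_\Lambda$ be the kernel that
keeps $(\eta,k)$ and resamples the inside points by~\eqref{eq:gibbs}.
If $\Lambda\subset\Lambda'$, the two exterior potentials differ on
$\Lambda$ by the finite sum over the points in
$\Lambda'\setminus\Lambda$. Conditioning the density for $\Lambda'$ on
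those points therefore gives the density for $\Lambda$, that is,
$\gamma_{\Lambda'}\gamma_\Lambda=\gamma_{\Lambda'}$. Also
$\gamma_\Lambda\gamma_{\Lambda'}=\gamma_{\Lambda'}$, since
$\gamma_\Lambda$ changes neither the count in $\Lambda'$ nor the points
outside it. This is the required consistency.

\subsection{The conditional laws}

\begin{proof}[Proof of Theorem~\ref{thm:DLR}]
It remains to identify the conditional law. Let $\gamma_{N,L}$ keep
$(\eta,k)$ and resample the inside points with the energy
\[
 E_{N,L}(x)=\sum_{i<j}[g_N(x_i-x_j)-g_N(0)]
            +\sum_{i=1}^k\int_{(-L,L]}f_{N,x_i}\,d\eta.
\]
Let $F$ be bounded, continuous, and determined by the points in a
bounded interval. For large $N$, this interval and $\Lambda$ lie in
$(-N/2,N/2]$. Conditioning the $N$-point density on this cell gives
$\mu_NF=\mu_N\gamma_{N,N/2}F$.

Fix $L\ge2R$. Since $h$ is smooth and even,
$\rho_N:=\sup_{|r|\le2L}|g_N(r)-g_N(0)-g(r)|\to0$. For $N\ge2L$,
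\[
 \|E_{N,N/2}-E_{\infty,L}\|_\infty\le\varepsilon
 :=k\bigl[\tau_N(L,N/2)+2\rho_N\,\xi((-L,L])\bigr].
\]
The ratio of the two normalized densities lies between
$e^{-2\beta\varepsilon}$ and $e^{2\beta\varepsilon}$, so
$|\gamma_{N,N/2}F-\gamma_{\infty,L}F|\le C\|F\|_\infty\min(1,\varepsilon)$.
Lemmas~\ref{lem:discrepancy} and~\ref{lem:tail} give
$\E\tau_N(L,N/2)\le CL^{a-1}$ under $\mu_N$. Splitting according to
whether $k>m$, we find for every $m>0$ that
\[
 |\mu_NF-\mu_N\gamma_{\infty,L}F|
 \le C\|F\|_\infty\Bigl(\frac1m+mL^{a-1}+mL\rho_N\Bigr).
\]

The bounded function $\gamma_{\infty,L}F$ is continuous at every
configuration without points in $\partial\Lambda\cup\{-L,L\}$, hence
$\mu$-almost everywhere. We may therefore let $N\to\infty$ along the
chosen subsequence. Next let $L\to\infty$, so that
$\gamma_{\infty,L}F\to\gamma_\Lambda F$ on regular configurations, and
finally let $m\to\infty$. The result is $\mu F=\mu\gamma_\Lambda F$.
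The admissible functions $F$ include $\exp(-\int\varphi\,d\xi)$ for
compactly supported continuous $\varphi\ge0$, so
$\mu=\mu\gamma_\Lambda$. As $\gamma_\Lambda$ preserves $(\eta,k)$ and
depends on nothing else, it is the conditional law given $(\eta,k)$.
\end{proof}

This argument allowed multiple points. Its conclusion is that the
points in each $\Lambda=(-n,n)$ have a conditional density, so they are
almost surely distinct. Thus $\mu$ is simple and the ordering
inequalities in~\eqref{eq:class} are strict, which completes the proof
of Theorem~\ref{thm:limit}.

\section{Further questions}

Proposition~\ref{prop:fast} also gives
$\E(Y_i-i)^2=O(\beta^{-2/(2+a)})$ with a constant depending only on
$a$. This improves on $\beta^{-1}$ at high temperature. We have proved
no lower bounds, so the true order in that regime and the optimality of
the tail exponent $2+a$ are not settled here.

Apart from the curvature bound, the proof uses the circle only to
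identify the center of the displacements and to produce the set $G$.
Both steps rely on symmetries that the interval-background ensembles
of~\cite{DD} do not have. It would be interesting to find substitutes
for them in that setting.

\end{document}
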